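# A rank-one proof of the genus expansion for real Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redelmeier's genus expansion writes the expectation of a product of traces of real compound Wishart matrices as a sum over pairings. We give a short, self-contained proof with no sums over matrix indices. Both sides are multilinear in the deterministic matrices, so these may be taken to have rank one. The formula is then, term by term, Wick's formula for scalar Gaussians. The proof covers rectangular matrices and arbitrary patterns of transposes. We also derive the cumulant formula, the Euler characteristic bound and the central limit theorem.

## 1. The theorem and its known proofs

### Statement

Write $[m]=\{1,\dots,m\}$ and $[\pm m]=\{\pm1,\dots,\pm m\}$. We regard a *pairing* both as a partition into pairs and as an involution without fixed points. Let $\mathcal P_2(m)$ be the set of pairings of $[m]$. Permutations are composed from right to left. For a permutation $\rho$ of a finite set that indexes matrices $A_a$, put

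$$\operatorname{Tr}_\rho(A)=\prod_{(a_1,\dots,a_s)\text{ a cycle of }\rho}\operatorname{Tr}(A_{a_1}\cdots A_{a_s}).$$

Let $X$ be an $M\times N$ matrix of independent centred real Gaussians of variance $1/N$. Write $X^{(1)}=X$ and $X^{(-1)}=X^T$. Fix a permutation $\gamma$ of $[m]$ and signs $\varepsilon_1,\dots,\varepsilon_m$. Let $D_1,\dots,D_m$ be any deterministic matrices for which the products $X^{(\varepsilon_k)}D_kX^{(\varepsilon_{\gamma(k)})}$ are defined. Put $D_{-k}=D_k^T$.

Extend permutations of $[m]$ to $[\pm m]$ by fixing the negative integers. Following [R1], define

$$\delta(a)=-a,\qquad \delta'(a)=\varepsilon_{|a|}\,a,\qquad \gamma_+=\gamma,\qquad \gamma_-=\delta\gamma\delta,$$

and, for $\pi\in\mathcal P_2(m)$,

$$\hat\pi=\delta'\pi\delta\pi\delta',\qquad \sigma_\pi=\gamma_-^{-1}\hat\pi\gamma_+ .$$

A cycle is *particular* if its element of least absolute value is positive. Let $\sigma_\pi/2$ be the restriction of $\sigma_\pi$ to the union of its particular cycles.

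**Theorem 1 (Redelmeier).**

$$\mathbb E\operatorname{Tr}_\gamma\big(X^{(\varepsilon_1)}D_1,\dots,X^{(\varepsilon_m)}D_m\big)=N^{-m/2}\sum_{\pi\in\mathcal P_2(m)}\operatorname{Tr}_{\sigma_\pi/2}(D).\tag{1}$$

The main theorem of [R1], Theorem 5.3, is the case where $m=2n$, $\varepsilon_k=(-1)^k$, and the cycles of $\gamma$ are $r$ consecutive intervals of even length. Both sides are there divided by $N^r$ to normalise the traces.

### Previous work

Earlier formulas for real Wishart moments in terms of pairings are due to Hanlon, Stanley and Stembridge [HSS], Graczyk, Letac and Massam [GLM], and Bryc [B].

Redelmeier proved the alternating case of (1) in [R1] and outlined the general case. The most economical complete proof of (1) that I know is her later one [R2, §§2–3]. It expands the traces in matrix entries and applies Wick's formula. It then reassembles the constrained index sums into traces, using lemmas on signed permutations called premaps. Mingo and Popa [MP, Lemma 5 and Proposition 12] organise the corresponding computation for Haar orthogonal matrices through products of pairings, again with index sums and mirror pairs of cycles.

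Graphical Wick calculus ([CN], and [H] for real tensors) expresses such expectations as sums over rewired diagrams. To obtain (1) that way, one must justify the rewiring rule, evaluate the loops as traces, and identify the loops with the cycles of $\sigma_\pi/2$.

### What is new

The contribution is the proof. Its idea is visible when $m=2$. If $D_1=ab^T$ and $D_2=cd^T$, then

$$\operatorname{Tr}(X^TD_1XD_2)=(a^TXd)(b^TXc).$$

This is a product of two scalar Gaussians. Its mean is $\langle a,b\rangle\langle c,d\rangle/N=\operatorname{Tr}D_1\operatorname{Tr}D_2/N$.

In general, one identity for rank-one matrices evaluates *both* sides of (1). This removes the following work.

| In [R1, R2] | Here |
|---|---|
| Expand in two families of indices and turn covariances into index constraints. | The product of traces is a single product of $m$ Gaussians. |
| Find the cycles of $\hat\pi$ by cases, prove that $\sigma_\pi$ is mirror symmetric, and exclude self-mirror cycles. | Two-colour a union of even cycles. Mirror symmetry is not needed. |
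| Transpose selected entries, check that each constraint joins a column index to a row index, and resum. | Apply the rank-one identity a second time. |

The tools are classical. Passing between traces and inner products through rank-one matrices is the device Procesi used for matrix invariants [P]. The graph formed by two pairings appears in [HSS, GLM, B], and its relation to the product of the pairings is used in [MP, R3]. I have not found them combined to prove (1) as below.

## 2. The proof

We use three elementary facts.

**Rank-one traces.** If $A_a=u_aw_a^T$ for column vectors $u_a,w_a$, then

$$\operatorname{Tr}_\rho(A)=\prod_a w_a^Tu_{\rho(a)}.\tag{2}$$

Indeed, $\operatorname{Tr}(u_1w_1^T\cdots u_sw_s^T)=(w_1^Tu_2)\cdots(w_s^Tu_1)$.

**Wick's formula** (Isserlis [I]). If $g_1,\dots,g_m$ are centred and jointly Gaussian, with covariances $c_{kl}$, then

$$\mathbb E(g_1\cdots g_m)=\sum_{\pi\in\mathcal P_2(m)}\ \prod_{\{k,l\}\in\pi}c_{kl}.\tag{3}$$

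To see this, compare coefficients of $t_1\cdots t_m$ in $\mathbb E\exp(\sum_k t_kg_k)=\exp(\frac12\sum_{k,l}c_{kl}t_kt_l)$. Modulo the squares $t_k^2$, the right side is $\prod_{k<l}(1+c_{kl}t_kt_l)$.

**Lemma 2.** *Let $\tau$ be a pairing of $[\pm m]$, and let $P$ be the union of the particular cycles of $\delta\tau$. Then $P$ contains exactly one element of each pair of $\delta$ and of each pair of $\tau$.*

*Proof.* Draw the pairs of $\delta$ and of $\tau$ as edges on $[\pm m]$. Each vertex meets one edge of each kind, so each component is an even cycle, possibly a double edge. Colour its vertices alternately. Since $\delta\tau$ moves two steps along the cycle, its orbits there are the two colour classes.

If $k$ is the least absolute value in the component, then $k$ and $-k$ are adjacent. So the class of $k$ is particular and the other class is not. Hence $P$ contains exactly one end of every edge. ∎

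### Proof of Theorem 1

**Step 1: reduction to rank one.** Put $\theta=\delta'\gamma$, so that

$$\theta(\gamma^{-1}(k))=\varepsilon_kk,\qquad\theta(-k)=-\varepsilon_kk\qquad(k\in[m]).\tag{4}$$

Put $\bar\pi=\delta\pi\delta\pi$. This is the pairing $\pm k\mapsto\pm\pi(k)$, so its conjugate $\tau_\pi=\theta^{-1}\bar\pi\theta$ is also a pairing. Since $\delta$ and $\delta'$ are commuting involutions,

$$\sigma_\pi=(\delta\gamma^{-1}\delta)(\delta'\pi\delta\pi\delta')\gamma=\delta\tau_\pi .$$

By Lemma 2, the domain $P_\pi$ of $\sigma_\pi/2$ contains exactly one of $k,-k$ for each $k$. Thus both sides of (1) are linear in each $D_k$. Real rank-one matrices span all matrices, so we may assume that $D_k=v_{-k}v_k^T$ with real vectors $v_{\pm k}$. Transposing gives

$$D_a=v_{-a}v_a^T\qquad\text{for all }a\in[\pm m].$$

Rename these $2m$ vectors by $x_{\theta(a)}=v_a$.

**Step 2: the left side.** By (2) and (4), the product of traces on the left of (1) is

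$$\prod_{k=1}^m v_{\gamma^{-1}(k)}^TX^{(\varepsilon_k)}v_{-k}=\prod_{k=1}^m x_{\varepsilon_kk}^TX^{(\varepsilon_k)}x_{-\varepsilon_kk}=\prod_{k=1}^m g_k,\qquad g_k:=x_k^TXx_{-k}.\tag{5}$$

The last equality holds because a scalar equals its transpose. The $g_k$ are centred and jointly Gaussian, with

$$\mathbb E(g_kg_l)=N^{-1}\langle x_k,x_l\rangle\langle x_{-k},x_{-l}\rangle .$$

By (3), the left side of (1) is therefore

$$N^{-m/2}\sum_\pi\prod_{\{a,b\}\in\bar\pi}\langle x_a,x_b\rangle=N^{-m/2}\sum_\pi\prod_{\{a,b\}\in\tau_\pi}\langle v_a,v_b\rangle .$$

**Step 3: the right side.** Apply (2), then $-\sigma_\pi(a)=\tau_\pi(a)$, and then Lemma 2:

$$\operatorname{Tr}_{\sigma_\pi/2}(D)=\prod_{a\in P_\pi}\langle v_a,v_{-\sigma_\pi(a)}\rangle=\prod_{a\in P_\pi}\langle v_a,v_{\tau_\pi(a)}\rangle=\prod_{\{a,b\}\in\tau_\pi}\langle v_a,v_b\rangle .$$

The two sides agree term by term. ∎

*Remark on sizes.* The products in (1) are defined even when $M\ne N$. By (4), $x_k\in\mathbb R^M$ and $x_{-k}\in\mathbb R^N$ for $k>0$. Since $\bar\pi$ preserves signs, $v_a$ and $v_{\tau_\pi(a)}$ have the same dimension. This says that $D_aD_{\sigma_\pi(a)}$ is defined.

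The proof of the main theorem is complete. The remaining sections recover the extensions and consequences given in [R1].

## 3. Several matrices and $q$-Gaussian entries

Let the $k$th occurrence of $X$ be replaced by an $M\times N$ matrix $X_k$. Suppose all entries are centred and jointly Gaussian, with

$$\mathbb E\big[(X_k)_{ij}(X_l)_{i'j'}\big]=N^{-1}C_{kl}\,\mathbf 1_{i=i'}\mathbf 1_{j=j'} .$$

In Step 2, the covariance of $g_k=x_k^TX_kx_{-k}$ and $g_l$ gains the factor $C_{kl}$. Nothing else changes. So (1) holds with the term of $\pi$ weighted by $\prod_{\{k,l\}\in\pi}C_{kl}$. This includes independent Wishart matrices and the Hilbert-space-indexed family of [R1, §7.1].

Now let the entries be $q$-Gaussian. By definition, they are noncommuting variables satisfying (3) with the extra weight $q^{\operatorname{cr}(\pi)}$, where $\operatorname{cr}(\pi)$ counts crossings. By multilinearity, their linear combinations satisfy the same rule.

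Take the cycles of $\gamma$ to be consecutive intervals, and write the traces and their factors in increasing order. To obtain (5), one only moves the last deterministic row vector of each trace to its front. So (5) holds with the ordered product $g_1\cdots g_m$. The term of $\pi$ therefore gains the further weight $q^{\operatorname{cr}(\pi)}$, as in [R1, §7.2].

## 4. Euler characteristic, cumulants and fluctuations

Return to the setting of Theorem 1, and let $\gamma$ have $r$ cycles. Put $\operatorname{tr}=N^{-1}\operatorname{Tr}$, and let $Y_1,\dots,Y_r$ be the normalised traces corresponding to these cycles. Define $\operatorname{tr}_\rho$ by normalising each factor of $\operatorname{Tr}_\rho$.

Let $V(\pi)$ be the number of cycles of $\sigma_\pi/2$, and set

$$\chi(\pi)=V(\pi)-m/2+r .$$

This is the Euler characteristic of the surface that [R1] associates with $\pi$, though we need no topology. Let $c(\pi)$ be the number of orbits of $\langle\gamma,\pi\rangle$ on $[m]$. Write $\kappa_r$ for the $r$th joint cumulant.

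**Corollary 3.** *We have $\chi(\pi)\le 2c(\pi)$, and*

$$\mathbb E(Y_1\cdots Y_r)=\sum_{\pi}N^{\chi(\pi)-2r}\operatorname{tr}_{\sigma_\pi/2}(D),\tag{6}$$

$$\kappa_r(Y_1,\dots,Y_r)=\sum_{\pi:\ c(\pi)=1}N^{\chi(\pi)-2r}\operatorname{tr}_{\sigma_\pi/2}(D).\tag{7}$$

*Proof.* Formula (6) is (1) divided by $N^r$.

For each orbit $B$ of $\langle\gamma,\pi\rangle$, the permutations $\gamma,\pi,\delta,\delta'$ all preserve $B\cup(-B)$. Hence the term of $\pi$ in (6) factors over these orbits. Group the pairings by the partition they induce on the $r$ traces. This writes the moment as a sum, over partitions of $[r]$, of products of the right sides of (7) for the blocks. The same holds for every subfamily of the $Y_i$. These are the moment–cumulant relations, which determine the cumulants, so (7) follows.

For the inequality, the proof of Lemma 2 shows that $V(\pi)$ is the number of components of the graph $\delta\cup\tau_\pi$. Start instead from the graph formed by $\delta$ and the edges

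$$e_k=\theta^{-1}\{k,-k\}=\{\gamma^{-1}(k),-k\},\qquad k\in[m].$$

It has one component for each cycle of $\gamma$. For each $\{k,l\}\in\pi$, replace $e_k,e_l$ by $\theta^{-1}\{k,l\},\theta^{-1}\{-k,-l\}$. These $m/2$ switches, performed in any order, produce $\delta\cup\tau_\pi$. At every stage the graph is a union of cycles. A switch between two cycles merges them, and a switch within one cycle leaves one or two cycles in its place.

Consider the multigraph whose vertices are the cycles of $\gamma$ and whose edges are the pairs of $\pi$. It has $c=c(\pi)$ components, so it has a spanning forest with $r-c$ edges. Perform those switches first. Each is a merge, so $c$ cycles remain. Each of the other $m/2-r+c$ switches adds at most one cycle. Thus $V(\pi)\le m/2-r+2c$. ∎

**Corollary 4** ([R1, Theorem 6.1]). *Let $M$ and the real matrices $D_k$ depend on $N$. Suppose that the normalised trace of every square product of the $D_k$ and their transposes converges as $N\to\infty$. Then each $Y_i$ converges in probability to $\lim\mathbb EY_i$. Moreover, the vector $\big(N(Y_i-\mathbb EY_i)\big)_i$ converges in distribution to a centred Gaussian vector with covariances $\lim N^2\kappa_2(Y_i,Y_j)$.*

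*Proof.* Apply (7) to any list $Y_{i_1},\dots,Y_{i_s}$, with repetitions allowed. Every term has $\chi\le2$, so $N^{2s-2}\kappa_s(Y_{i_1},\dots,Y_{i_s})$ converges. Its limit is the sum of $\lim\operatorname{tr}_{\sigma_\pi/2}(D)$ over the pairings for this list with $c(\pi)=1$ and $\chi(\pi)=2$.

In particular, the means converge and the variances are $O(N^{-2})$, which proves the first claim. The variables $N(Y_i-\mathbb EY_i)$ have mean zero and convergent covariances. Their cumulants of order $s\ge3$ are $O(N^{2-s})$ and so tend to zero. Their joint moments therefore converge to those of the stated Gaussian vector. A Gaussian law is determined by its moments, so the method of moments gives the second claim. ∎
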